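# A short proof of the diffusive limit of the multidimensional Carleman system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Lee proved that the generalized Carleman system in $\mathbb R^n$ converges, in the diffusive scaling, to a porous medium or fast diffusion equation. We give a short proof. After division by the collision rate, the kinetic equation becomes Fick's law up to errors that all have the same sign and whose sum is a divergence. This observation replaces the flux estimates and compensated compactness. One first-order barrier replaces eight second-order ones. The proof also gives a stronger theorem.

## 1. Introduction

Let $n\ge2$ and $|\alpha|\le1$, and put $v_i=e_i$, $v_{n+i}=-e_i$ for $1\le i\le n$. The generalized Carleman system, with data $u_i(0)=g_i\ge0$, is

$$\partial_tu_i+\frac1\varepsilon v_i\cdot\nabla u_i=\frac1{\varepsilon^2}Q_i(u),\qquad Q_i(u)=\frac1{2n}\sum_{j=1}^{2n}(u_i+u_j)^\alpha(u_j-u_i).\tag{1}$$

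The density $\rho^\varepsilon=\sum_iu_i^\varepsilon$ should converge to a solution of $\partial_t\rho=\nabla\cdot(n^{\alpha-1}\rho^{-\alpha}\nabla\rho)$. We work with the means $w^\varepsilon=\rho^\varepsilon/2n$ and $w=\rho/2n$. The limit problem is then

$$\partial_tw=\frac1n\Delta\Phi(w),\qquad w(0)=\frac1{2n}\sum_ig_i,\tag{2}$$

where $\Phi(s)=2^{-\alpha}s^{1-\alpha}/(1-\alpha)$ for $\alpha<1$ and $\Phi(s)=\frac12\log s$ for $\alpha=1$. Thus $\Phi'(s)=(2s)^{-\alpha}$.

A *weak solution* on $[0,T]$ is a nonnegative $w\in C([0,T];L^1_{loc})$ with $\Phi(w)\in L^1_{loc}(\mathbb R^n\times(0,T))$ that satisfies (2) in distributions.

### Known results

For $n=1$ the limit goes back to Kurtz [K] and McKean [M]. It was developed by Lions and Toscani [LT], who also treated a related multidimensional model. Salvarani and Vázquez [SV] proved it for $n=1$, all $|\alpha|\le1$ and integrable data. See [GS] for an interval, and [EMY] for a BGK analogue on the torus.

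For (1) with $n\ge2$, the best result, and the only proof I know, is that of Choi and Lee [CL, Theorem 1.1]. They assume $g_i-f_i\in L^1(\mathbb R^n)$, where $0\le f_i\in L^1_{loc}$ and, as $|x|\to\infty$,

- $\ell:=\min_i\liminf|x|^{2/\alpha}f_i>0$ if $2/n\le\alpha\le1$;
- $G:=\max_i\limsup|x|^{-2}\log(1+f_i)<\infty$ if $0\le\alpha\le1$;
- $L:=\max_i\limsup|x|^{2/\alpha}f_i<\infty$ if $\alpha<0$.

Their conclusions, for the mild solutions of (1) and $T<\overline T$, are these.

(i) $u_i^\varepsilon\to w$ in $L^1_{loc}$, along subsequences if (2) lacks uniqueness.

(ii) $w^\varepsilon\to w$ in $C([0,T];L^1_{loc})$ if each $g_i$ is the sum of an integrable function and a $C^1$ function with integrable gradient.

(iii) If $\alpha\ne1$, $w$ is the unique weak solution. If $\alpha=1$, it is a weak solution with $\liminf_{|x|\to\infty}|x|^2w(x,t)>0$.

(iv) $\overline T$ is $C(n,\alpha)$ times the least of the applicable numbers $\ell^{1/\alpha}$, $1/G$, $L^{1/\alpha}$.

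### The theorem

Define the *pressure* by

$$p(s)=\frac{(2s)^{-\alpha}}{|\alpha|}\quad(\alpha\neq0),\qquad p(s)=\log s\quad(\alpha=0).$$

**Theorem.** *Let $0\le g_i\in L^1_{loc}(\mathbb R^n)$. If $0<\alpha<1$, assume nothing more and put $\Lambda=0$. Otherwise assume that there are $f_i\ge0$ with $g_i-f_i\in L^1(\mathbb R^n)$ and*

$$\Lambda:=\max_i\limsup_{|x|\to\infty}|x|^{-2}p(f_i)_+<\infty .$$

*Let $u^\varepsilon$ be the mild solution of (1), and let $0<T<\overline T:=1/(144\Lambda)\in(0,\infty]$.*

*(a) As $\varepsilon\to0$, the whole family $w^\varepsilon$ converges in $C([0,T];L^1_{loc})$ to a limit $w$, and $u_i^\varepsilon\to w$ in $L^1_{loc}(\mathbb R^n\times[0,T])$.*

*(b) The limit is a weak solution of (2). It is the only one if $\alpha\ne1$.*

*(c) If $\alpha<0$ or $\alpha=1$, then $p(w(x,t))\le C(1+|x|^2)/t$ for every $t\in(0,T]$ and a.e. $x$.*

This contains (i)–(iv). For $\alpha=1$, part (c) says $w\ge ct/(1+|x|^2)$. The time $\overline T$ is:

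| $\alpha<0$ | $\alpha=0$ | $0<\alpha<1$ | $\alpha=1$ |
|---|---|---|---|
| $-\alpha(2L)^\alpha/144$ | $1/(144G)$ | $\infty$ | $\ell/72$ |

Two details of the printed statement in [CL] have to be corrected, whatever the proof.

- In (iv), $L^{1/\alpha}$ must be $L^\alpha$, which is also what the barriers of [CL] give. For $g_i=L|x|^{-2/\alpha}$, the unique solution is $L|x|^{-2/\alpha}(1-t/T_*)^{1/\alpha}$. It blows up at $T_*=c(n,\alpha)L^\alpha$, and for $-1<\alpha<0$ we have $L^{1/\alpha}/L^\alpha\to\infty$ as $L\to0$.
- The lower bound in (iii) must be read for $t>0$. Admissible data may vanish on a sequence of small balls going to infinity.

### What is new

The proof in [CL] builds five families of subsolutions and three of supersolutions from a second-order expansion. These give two-sided bounds, then an $L^2$ bound on the fluxes, then compactness by the div–curl lemma.

Here Lemma 1 identifies the limit equation with no flux bound and, for $\alpha<1$, no lower bound. All the barriers come from one computation, Lemma 2. Strong compactness is needed only for data that are constant near infinity, where it follows from translation invariance.

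The statement improves in three ways. There is no condition at infinity for $0<\alpha<1$, and no growth condition for $\alpha=1$. The extra hypothesis in (ii) disappears. No subsequences are needed.

Several ideas are borrowed, and are reproved below. The contraction property is in [LT, SV, CL]. Using barriers valid only for $|x|\lesssim1/\varepsilon$, and truncating the data by them, is due to [CL]. The first-order corrector is classical [K]. Section 5 uses Oleinik's uniqueness argument and one of Herrero and Pierre [HP]. Section 6 uses the Bénilan–Crandall scaling proof [BC] of the Aronson–Bénilan inequality. No result of [CL] is assumed.

**Notation.** Fix $T<\overline T$ and put $S=\mathbb R^n\times[0,T]$. Let $B_r$ be the ball of radius $r$ about the origin. Write $D_i=\varepsilon\partial_t+v_i\cdot\nabla$, so that (1) reads $\varepsilon D_iu_i=Q_i(u)$. Subsolutions satisfy this with $\le$, and supersolutions with $\ge$.

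## 2. Contraction

Let $F(a,b)=(a+b)^\alpha(a-b)$, with $F(0,0)=0$. This function is antisymmetric. It is nondecreasing in $a$, because

$$\partial_aF=(a+b)^{\alpha-1}\big((1+\alpha)a+(1-\alpha)b\big)\ge0 .$$

Let $u$ be a subsolution and $\tilde u$ a supersolution. At each point put $I=\{i:u_i>\tilde u_i\}$. Collision terms with both indices in $I$ cancel, so

$$\varepsilon\sum_iD_i(u_i-\tilde u_i)_+\le\frac1{2n}\sum_{i\in I,\ j\notin I}\big[F(u_j,u_i)-F(\tilde u_j,\tilde u_i)\big]\le0.\tag{3}$$

This uses only the chain rule along characteristics, so it applies to locally bounded distributional solutions. Integration over a backward cone gives

$$\sum_i\int_{B_r}(u_i-\tilde u_i)_+(t)\le\sum_i\int_{B_{r+t/\varepsilon}}(u_i-\tilde u_i)_+(0).\tag{4}$$

This yields uniqueness, comparison, finite speed of propagation and contraction in $L^1(\mathbb R^n)$.

For continuous data between two positive constants, Picard iteration along characteristics gives a continuous solution. It stays between those constants by comparison, so it is global. By finite speed, every continuous positive datum has a global continuous positive solution.

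Any $0\le g\in L^1_{loc}$ can be approximated in the $L^1(\mathbb R^n)$ distance by such data. The corresponding solutions converge in that distance, uniformly in time. Their limit $u^\varepsilon[g]$ is the *mild solution*. By (4), any other approximation by locally bounded solutions has the same limit, so this is the mild solution of [CL].

## 3. The error in Fick's law has a sign

**Lemma 1.** *Consider continuous positive solutions $u$ of (1), with means $w$, along a sequence $\varepsilon\to0$. The data may vary with $\varepsilon$. Suppose that the $\Phi(u_i)$ are uniformly bounded on each compact subset of $S$. Then $u_i-w\to0$ in $L^1_{loc}(S)$. Moreover, for each $\phi\in C_c^\infty(\mathbb R^n)$, uniformly in $t\le T$,*

$$\int\big(w(t)-w(0)\big)\phi=\frac1n\int_0^t\!\!\int\Phi(w)\Delta\phi+o(1).\tag{5}$$

*Proof.* The $u_i$ are also locally uniformly bounded. For $h=u_i^2$ or $h=\Phi(u_i)$, integration by parts gives

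$$\int_0^t\!\!\int\phi\,D_ih=-\int_0^t\!\!\int h\,v_i\cdot\nabla\phi+O(\varepsilon).\tag{6}$$

Multiplying (1) by $u_i$ and summing, we get

$$\sum_{i,j}(u_i+u_j)^\alpha(u_i-u_j)^2=-2n\varepsilon\sum_iD_i(u_i^2).$$

By (6), the left side is $O(\varepsilon)$ in $L^1_{loc}(S)$. Locally it dominates $c|u_i-u_j|^3$. Hence $u_i-w\to0$ in $L^1_{loc}(S)$. By uniform continuity, so does $\Phi(u_i)-\Phi(w)$.

Now divide the $i$-th equation by $(2u_i)^\alpha$. The error in Fick's law is

$$d_i:=D_i\Phi(u_i)+\frac{u_i-w}\varepsilon=\frac1{2n\varepsilon}\sum_j\Big[\Big(\frac{u_i+u_j}{2u_i}\Big)^\alpha-1\Big](u_j-u_i).$$

Every term on the right is $\ge0$ if $\alpha\ge0$, and $\le0$ if $\alpha\le0$. Also $\sum_id_i=\sum_iD_i\Phi(u_i)$. For $\phi\ge0$, therefore, (6) and $\sum_iv_i=0$ give

$$\sum_i\int_0^T\!\!\int\phi\,|d_i|=\Big|\sum_i\int_0^T\!\!\int\big(\Phi(u_i)-\Phi(w)\big)v_i\cdot\nabla\phi\Big|+O(\varepsilon)\longrightarrow0 .$$

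So $d_i\to0$ in $L^1_{loc}(S)$. Finally, test $\sum_iD_iu_i=0$ with any $\phi$ and use (6) again:

$$\begin{aligned}2n\int\big(w(t)-w(0)\big)\phi&=\sum_i\int_0^t\!\!\int\frac{u_i-w}\varepsilon\,v_i\cdot\nabla\phi\\&=\sum_i\int_0^t\!\!\int\big(d_i-D_i\Phi(u_i)\big)v_i\cdot\nabla\phi\\&=\sum_i\int_0^t\!\!\int\Phi(w)(v_i\cdot\nabla)^2\phi+o(1).\end{aligned}$$

Since $\sum_i(v_i\cdot\nabla)^2=2\Delta$, this is (5). ∎

## 4. One barrier

Let $\sigma=1$ if $\alpha\le0$ and $\sigma=-1$ if $\alpha>0$. Then $sp'(s)=\sigma(2s)^{-\alpha}$, so $\sigma p$ is increasing.

**Lemma 2.** *Let $P(x)>0$ be smooth, with $|\nabla P|^2\le4P$ and $|\partial_j^2P|\le2$. Let $\lambda(t)>0$ satisfy $|\lambda'|=36\lambda^2$. If $\alpha=0$, assume $\lambda P\ge1$. Put*

$$W=p^{-1}(\lambda P),\qquad y_i=\sigma\varepsilon\lambda\,v_i\cdot\nabla P,\qquad U_i=W(1-y_i).$$

*In the region where $y:=\varepsilon\lambda|\nabla P|\le\frac14$, we have $\frac12\lambda P\le p(U_i)\le2\lambda P$. There $U$ is a supersolution if $\sigma\lambda'>0$, and a subsolution if $\sigma\lambda'<0$.*

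*Proof.* The bounds on $p(U_i)$ follow from $\frac34\le1-y_i\le\frac54$.

Put $\kappa=(2W)^\alpha$ and $a=1/(\kappa\lambda P)$. Then $0<a\le1$, since $a=|\alpha|$ when $\alpha\neq0$. From $dW=\sigma\kappa W\,d(\lambda P)$ and $\sum_jy_j=0$ we obtain

$$\begin{aligned}\frac{\partial_tU_i}{\kappa W}&=\sigma\lambda'P\,(1-y_i-\sigma ay_i),\\ \frac{v_i\cdot\nabla U_i}{\varepsilon\kappa W}&=\frac{y_i-y_i^2}{\varepsilon^2}-\sigma a\lambda^2P\,(v_i\cdot\nabla)^2P,\\ \frac{Q_i(U)}{\varepsilon^2\kappa W}&=\frac1{2n\varepsilon^2}\sum_j\Big(1-\frac{y_i+y_j}2\Big)^\alpha(y_i-y_j)=\frac{y_i+b_i}{\varepsilon^2}.\end{aligned}$$

Here $|b_i|\le3y^2$, because $|(1-s)^\alpha-1|\le\frac43|s|$ for $|s|\le\frac14$.

In (1), the terms $y_i/\varepsilon^2$ cancel. What remains of the last two lines has size at most $4\lambda^2|\nabla P|^2+2\lambda^2P\le18\lambda^2P$. The first line has the sign of $\sigma\lambda'$ and size at least $18\lambda^2P$. ∎

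Put $A=1/(144T)>\Lambda$ and $P_R=R^2+|x|^2$. Call a datum $g$ *regular* if it is continuous and positive and, unless $0<\alpha<1$, satisfies $p(g_i)\le AP_R$ for some $R$. We may take $R\ge1$ and $AR^2\ge1$.

**Corollary 3.** *Let $g$ be regular. On each compact subset of $S$, for all small $\varepsilon$, the $\Phi(u_i^\varepsilon)$ are uniformly bounded and, unless $0<\alpha<1$,*

$$p(u_i^\varepsilon)\le8AP_R.\tag{7}$$

*Proof.* For (7), take $P=P_R$ and $\lambda=2A/(1-72At)\in[2A,4A]$. On $B_{r+T/\varepsilon}$ we have $y\le8A\varepsilon r+\frac1{18}$, which is at most $\frac14$ for small $\varepsilon$. Initially $p(g_i)\le p(U_i)$ there. For either value of $\sigma$, (4) gives $p(u_i^\varepsilon)\le p(U_i)\le8AP_R$ on $B_r\times[0,T]$.

Thus $u^\varepsilon$ is locally bounded above if $\alpha\le0$, and locally bounded away from zero if $\alpha=1$.

It remains to bound $u^\varepsilon$ above when $\alpha>0$. On $B_r$ take

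$$P=\frac{(r^2-|x|^2)^2}{4r^2},\qquad\lambda=\frac1{b+36t},$$

with $b$ so large that $2P/b\le p(g_i)$. For small $\varepsilon$, $U$ is a supersolution with $U(0)\ge g$. It tends to $+\infty$ at $\partial B_r$, so $(u^\varepsilon_i-U_i)_+$ vanishes near $\partial B_r$. Integrating (3) over $B_r$ gives $u_i^\varepsilon\le U_i\le\frac54W$, and $W$ does not depend on $\varepsilon$. ∎

## 5. Convergence: proof of (a)

Call $g$ *good* if (a) holds for it, and write $w[g]$ for the limit. Put $N_r(h)=\sup_{t\le T}\|h(t)\|_{L^1(B_r)}$. Suppose the $g^k$ are good and

$$\lim_{k\to\infty}\limsup_{\varepsilon\to0}N_r\big(u^\varepsilon[g^k]-u^\varepsilon[g]\big)=0\quad\text{for every }r.\tag{8}$$

Then, by the Cauchy criterion, $g$ is good and $w[g^k]\to w[g]$ in $C([0,T];L^1_{loc})$.

### Step 1. Continuous positive data equal to 1 outside a ball are good

The solutions lie between two positive constants. Contraction gives

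$$\|u^\varepsilon(t)-1\|_1\le\|g-1\|_1,\qquad\|u^\varepsilon(\cdot+h,t)-u^\varepsilon(\cdot,t)\|_1\le\|g(\cdot+h)-g\|_1 .$$

By the Kolmogorov–Riesz criterion, all the $w^\varepsilon(t)$ lie in one compact subset of $L^1_{loc}$.

From any sequence $\varepsilon\to0$, extract a subsequence along which $\Phi(w^\varepsilon)$ converges weak-$*$. By (5), each $\int w^\varepsilon(t)\phi$ converges uniformly in $t$. On a compact subset of $L^1_{loc}$ the distributional and strong topologies agree. So the subsequence converges in $C([0,T];L^1_{loc})$, and its limit satisfies

$$w(t)-w(0)=\frac1n\Delta\int_0^t\Phi(w).\tag{9}$$

Let $w,\tilde w$ be two such limits. Put $z=w-\tilde w$, $Z=\frac1n(\Phi(w)-\Phi(\tilde w))$ and $Y=\int_0^tZ$. These belong to $L^\infty(0,T;L^1\cap L^\infty)$, and $z=\Delta Y$. By Plancherel's theorem,

$$\int_0^T\!\!\int zZ=-\tfrac12\|\nabla Y(T)\|_2^2\le0 .$$

Since $zZ>0$ wherever $z\ne0$, we get $z=0$. So the whole family converges. Lemma 1 gives $u_i^\varepsilon\to w$.

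### Step 2. Regular data are good

Let $g^k=\chi_kg+1-\chi_k$, where $\chi_k\in C_c(\mathbb R^n;[0,1])$ equals 1 on $B_k$. These data are good by Step 1. To prove (8), it suffices to show that $N_r(u^{\varepsilon_k}[g^k]-u^{\varepsilon_k}[g])\to0$ for every sequence $\varepsilon_k\to0$.

Both solutions lie between

$$\underline u^k=u^{\varepsilon_k}[\min(g,g^k)]\quad\text{and}\quad\overline u^k=u^{\varepsilon_k}[\max(g,g^k)].$$

These in turn lie between the solutions with the fixed regular data $\min(g,1)$ and $\max(g,1)$. So they obey the bounds of Corollary 3, with one $P=P_R$. Put

$$z_k=\overline w^k-\underline w^k\ge0,\qquad Z_k=\tfrac1n\big(\Phi(\overline w^k)-\Phi(\underline w^k)\big)\ge0.$$

We must show that $N_r(z_k)\to0$. Since $z_k(0)=0$ on $B_k$, Lemma 1 gives, uniformly in $t$,

$$\int z_k(t)\phi=\int_0^t\!\!\int Z_k\Delta\phi+o(1).$$

It is therefore enough to show that every weak-$*$ limit point $(z,Z)$ of $(z_k,Z_k)$ in $L^\infty_{loc}(S)$ is zero. Such a limit is nonnegative and satisfies, for a.e. $t$,

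$$z(t)=\Delta Y(t),\qquad Y(t)=\int_0^tZ.\tag{10}$$

The bounds on $Z$ used below hold for $(z_k,Z_k)$ on each compact set when $k$ is large. They pass to the weak limit because their right sides are concave in $z$.

*The case $\alpha=0$.* Here $Z=z/n$, and $z\le e^{8AP}$ by (7). Extended by zero to $t<0$, $z$ solves the heat equation. A solution with zero data and at most Gaussian growth vanishes, by Tychonoff's theorem.

*A growth bound for $\alpha>0$.* If $\alpha<1$, then $Z\le Cz^{1-\alpha}$. If $\alpha=1$, then $Z\le C(Pz)^{1/2}$, by (7) and $\log(1+s)\le\sqrt s$. In both cases there is $\theta\in(0,1)$ such that $Z\le Crz^\theta$ on $B_{2r}$ for all $r\ge1$.

Let $\zeta\in C_c^\infty(B_2;[0,1])$ equal 1 on $B_1$. Take $\phi=\zeta(x/r)^{2/(1-\theta)}$, so that $|\Delta\phi|\le Cr^{-2}\phi^\theta$. By (10) and Hölder's inequality, the finite quantity $M=\operatorname{ess\,sup}_tr^{-n}\int z(t)\phi$ satisfies $M\le Cr^{-1}M^\theta$. Hence

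$$\operatorname*{ess\,sup}_t\ r^{-n}\int_{B_r}z(t)\longrightarrow0\qquad(r\to\infty).\tag{11}$$

*The case $0<\alpha<1$.* By (11) and Jensen's inequality, the averages of $Y(t)$ over $B_r$ tend to zero. By (10), $Y(t)$ is nonnegative and subharmonic. So $Y=0$, and $z=Z=0$.

*The cases $\alpha<0$ and $\alpha=1$.* Since $\Phi'=|\alpha|p$, (7) gives $Z\le CPz$. Put $\mu(r,t)=\int_{B_r}z(t)$. Testing (10) with $\zeta(x/r)$ gives

$$\mu(r,t)\le C\int_0^t\mu(2r,s)\,ds\qquad(r\ge1).$$

Also $\mu(r,t)\le Cr^\beta$ for some $\beta$, by (7) if $\alpha<0$ and by (11) if $\alpha=1$. Iterating $j$ times gives $\mu(r,t)\le C(2^jr)^\beta(CT)^j/j!$, which tends to zero. So $z=Z=0$.

### Step 3. All the data in the Theorem are good

By contraction and (8), it suffices to find regular $g^k$ with $\|g^k-g\|_1\to0$. Take a continuous positive $h$ with $\|h-g\|_1$ small. If $0<\alpha<1$, it is already regular. Otherwise define a regular datum by

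$$h_i^R=p^{-1}\big(\min(p(h_i),AP_R)\big).$$

The continuous function $|h_i^R-h_i|$ decreases to zero as $R\to\infty$. Outside a fixed ball we have $p(f_i)\le A|x|^2$, and hence $|h_i^R-h_i|\le|f_i-h_i|\in L^1$. By dominated convergence, $\|h^R-h\|_1\to0$. This proves (a). ∎

## 6. The limit: proof of (b) and (c)

Let $g^k$ be the regular data of Step 3, and put $w_k=w[g^k]$. By Lemma 1 and Corollary 3, $\Phi(w_k)$ is locally bounded and $w_k$ satisfies (9). Also $w_k\to w$ in $C([0,T];L^1_{loc})$. If $0\le\alpha<1$, then $|\Phi(w_k)-\Phi(w)|\le C|w_k-w|^{1-\alpha}$, so $w$ is a weak solution.

Now let $\alpha<0$ or $\alpha=1$. We claim that, uniformly for large $k$,

$$p(w_k(t))\le C(1+|x|^2)/t.\tag{12}$$

This gives (c). Since $\Phi'=|\alpha|p$, it also gives $\Phi(w_k)\to\Phi(w)$ in $L^1_{loc}(\mathbb R^n\times(0,T))$, so $w$ is again a weak solution.

*Proof of (12).* For $0<\tau<1$, the function $\tau^{-1/\alpha}u^\varepsilon[g^k](x,\tau t)$ solves (1) with $\varepsilon/\tau$ in place of $\varepsilon$. Its initial pressure is $\tau p(g_i^k)\le p(g_i^k)$. Compare it with $u^{\varepsilon/\tau}[g^k]$ and let $\varepsilon\to0$. We find that

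$$t\,p(w_k(t))=p\big(t^{-1/\alpha}w_k(t)\big)$$

is nondecreasing in $t$. So it suffices to prove (12) at $t=T$. The same monotonicity gives

$$\sigma\Delta\Phi(w_k)=n\sigma\,\partial_tw_k\ge-\frac{n\,w_k}{|\alpha|t}.$$

By continuity in time, the inequality between the outer terms holds at $t=T$.

Put $q=p(w_k(T))$. In the rest of this proof, constants depend only on $n,\alpha,T$. If $\alpha<0$, the inequality reads

$$\Delta q^\gamma\ge-Cq^{\gamma-1},\tag{13}$$

with $\gamma=1-1/\alpha$. If $\alpha=1$, it reads $\Delta\log q\ge-C/q$. This implies (13) with $\gamma=1$: apply $\Delta e^h\ge e^h\Delta h$ to mollifications $h$ of $\log q$.

Given $\eta>0$, choose $l$ such that $\|g^k-g^l\|_1\le\eta$ for all $k\ge l$. By contraction, $\|w_k(T)-w_l(T)\|_1\le\eta$. By (7), $p(w_l(T))\le8AP$ for some $P=P_R$. By (7) applied to $g^k$, the number $K=\operatorname{ess\,sup}q/P$ is finite.

Fix $x_0$, and let $B$ be the ball about $x_0$ of radius $r=P(x_0)^{1/2}\ge1$. On $B$ we have $P\le4r^2$, so $q\le4Kr^2$ and $p(w_l(T))\le32Ar^2$. On the set $E=B\cap\{q>64Ar^2\}$ it follows that

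$$|w_k(T)-w_l(T)|\ge cr^{-2/\alpha}\ge cr^{-n}.$$

Hence $|E|\le C\eta|B|$. For a.e. $x_0$, the mean value inequality for (13) gives

$$q(x_0)^\gamma\le\frac1{|B|}\int_Bq^\gamma+Cr^2(4Kr^2)^{\gamma-1}\le Cr^{2\gamma}\big(1+\eta K^\gamma+K^{\gamma-1}\big).$$

Thus $K^\gamma\le C(1+\eta K^\gamma+K^{\gamma-1})$. Taking $\eta=1/(2C)$ bounds $K$ for all $k\ge l$, which proves (12).

*Uniqueness.* This last assertion concerns only equation (2), and the convergence proof did not use it.

- For $\alpha<0$ we use two theorems of Dahlberg and Kenig on $\partial_tw=\Delta w^m$ with $m>1$. Nonnegative distributional solutions in $L^m_{loc}$ are continuous [DK2]. Continuous nonnegative solutions in $\mathbb R^n\times(0,T)$ are determined by their initial trace [DK1].
- For $\alpha=0$, Widder's theorem [W, A] says that nonnegative solutions of the heat equation are determined by their initial trace.
- For $0<\alpha<1$, uniqueness is proved in [HP] when $\partial_tw\in L^1_{loc}$, and in [GMP] under an $L^2_{loc}$ hypothesis. The appendix proves it for all weak solutions.

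This completes the proof of the Theorem. ∎

## Appendix. Uniqueness for fast diffusion

**Proposition.** *Let $0<m<1$. Two nonnegative distributional solutions $w,\tilde w\in C([0,T];L^1_{loc})$ of $\partial_tw=\Delta w^m$ with the same datum $w_0$ coincide.*

The proof combines a Keller–Osserman barrier with a penalized Lewy–Stampacchia inequality.

*Proof.* We have $w(t)-w_0=\Delta\int_0^tw^m$. By symmetry, it suffices to show that $\int_0^tw^m\le\int_0^t\tilde w^m$.

On $B=B_R$ let $\psi=a\big(R/(R^2-|x|^2)\big)^{2m/(1-m)}$. Differentiation shows that $0\le T\Delta\psi\le\psi^{1/m}$ if $a=a(n,m,T)$ is large. Let a subscript $\delta$ denote mollification in $x$. Let $h\ge0$ be the Green potential in $B$ of $|(w_0)_\delta-w_0|$, and put

$$Y(t)=\int_0^t\big((w^m)_\delta-\tilde w^m-\psi\big)\,ds-h .$$

The equation gives the first inequality below. Jensen's inequality and the subadditivity of $s^m$ give the second:

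$$-\Delta Y\le\tilde w+T\Delta\psi-w_\delta,\qquad\partial_tY\le(w_\delta)^m-(\tilde w+T\Delta\psi)^m .$$

Since $\psi\to\infty$ at $\partial B$, the functions $(\partial_tY)_+$ and $Y_+$ are bounded and vanish outside a smaller ball $B'$. Put

$$f=1_{B'}(\tilde w+T\Delta\psi-w_\delta)_+\in C([0,T];L^1).$$

Then $-\Delta Y\le f$ on $B'$, and $f\,(\partial_tY)_+=0$. For $k\ge1$ define

$$E_k(t)=\min_{M\in H^1_0(B)}\frac12\int_B\Big(|\nabla M|^2+k\,(Y(t)-M)_+^2\Big).$$

The minimizer satisfies $-\Delta M=\mu:=k(Y-M)_+$. So $M\ge0$ and $\mu\le kY_+$.

Kato's inequality states that $\Delta H_+\ge1_{\{H>0\}}\Delta H$ when $H,\Delta H\in L^1_{loc}$. Applied to $H=Y-M$, it gives $-\Delta\mu\le k(f-\mu)$. This holds in all of $\mathbb R^n$, since $\mu$ has compact support in $B$. Hence $\mu\le J_kf$, where $J_k=(1-\Delta/k)^{-1}$ is convolution with a positive approximate identity.

By convexity, for $s<t$,

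$$E_k(t)-E_k(s)\le\int_B\mu(t)\big(Y(t)-Y(s)\big)\le\int_BJ_kf(t)\int_s^t(\partial_tY)_+ .$$

Sum over finer and finer partitions, using $E_k(0)=0$. Then, as $k\to\infty$,

$$E_k(t)\le\int_0^t\!\!\int_B(J_kf)(\partial_tY)_+\longrightarrow\int_0^t\!\!\int_Bf\,(\partial_tY)_+=0 .$$

Since $E_k$ is nondecreasing in $k$, we get $E_1(t)=0$, and so $Y\le0$. As $\delta\to0$ we have $h\to0$ in $L^1(B)$, so $\int_0^t(w^m-\tilde w^m)\le T\psi$ on $B$. Finally, $\psi\to0$ pointwise as $R\to\infty$. ∎
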